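# Resolutions of Uniform Fat Point Ideals in $\mathbf P^2$ by Linear Algebra

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 13D02. Secondary 14C20.

*Key words and phrases.* Fat points, symbolic powers, resolution, linear syzygies, conics.

**Abstract:** Let $I$ be the ideal of forms having multiplicity at least $m$ at each of $n>9$ general points of $\mathbf P^2$. Assuming expected Hilbert functions, Harbourne, Holay and Fitchett found the minimal free resolution of $I$ for all $m$ beyond an explicit bound when $n$ is a square, and for infinitely many $m$ otherwise. We give a short proof of their theorem, with the same bounds and in every characteristic, using only linear algebra, binary forms and the solvability of Pell's equation. The hardest case, that of an even square, is settled by placing the points on a union of conics. For nonsquare $n$, one of the two hypotheses turns out to be unnecessary.

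## 1. Introduction

The study of plane curves with assigned multiplicities at $n$ general points owes much to Nagata's work [N] on Hilbert's 14th Problem. Nagata conjectured a lower bound for the degree of such a curve when $n>9$, and proved it when $n$ is a square. (A proof for all $n>9$ over $\mathbf C$ has recently been announced [O]; it plays no role here.) Two finer problems are to find the Hilbert function of the ideal generated by these curves, and to find its minimal free resolution.

For equal multiplicities and $n>9$, Harbourne [Ha] conjectured that the ideal has as few generators as its Hilbert function permits. Idà [Id] proved this for double points. For large multiplicities, Harbourne, Holay and Fitchett [HHF] deduced it, for infinitely many $m$ for each $n$, from hypotheses on Hilbert functions alone. For even squares in characteristic 0, their hypothesis was later verified for infinitely many $m$ by Harbourne and Roé [HR] and for all $m$ by Evain [Ev]. The resolutions obtained in this way still rest on [HHF] (see [HR] and §1.4 of [GHI]), and we know of no other proof of that theorem.

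Most of the work in [HHF] concerns $n=r^2$ with $r$ even. The points are first put on a smooth curve of degree $r$. Cohomology on the blow up, general line bundles on the curve and an exact sequence of cokernels then reduce the problem to simple points. These are specialized a second time, to part of a grid, where the results of [GGR] on monomial ideals apply.

Here we put the points on $r/2$ conics and write down all the linear syzygies in the critical degree. No cohomology, Picard variety or result about simple points is needed. The other two cases take a paragraph each. The theorem is stated in Section 2 and proved in Sections 3 and 4. Section 5 records what the method gives without any hypothesis on the Hilbert function.

## 2. Background

We work over an algebraically closed field $k$ of arbitrary characteristic, and put $R=k[x,y,z]$. For distinct points $p_1,\dots,p_n\in\mathbf P^2$ with ideals $P_1,\dots,P_n$, let
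$$I(m;n)=P_1^m\cap\cdots\cap P_n^m,\qquad I(m;n)'=P_1^{m+1}\cap P_2^m\cap\cdots\cap P_n^m .$$
A statement about *general* points is one that holds on a nonempty open subset of $(\mathbf P^2)^n$, which may depend on $m$. The following terms come from [HHF].

**Definition 2.1:** Let $I=\bigcap P_i^{m_i}$, let $a$ be the least degree with $I_a\ne0$, and let $h=\dim I_a$. The ideal $I$ is *unhindered* if
$$\dim I_t=\max\Big\{0,\ \binom{t+2}{2}-\sum_i\binom{m_i+1}{2}\Big\}\quad\text{for all } t\ge0 .$$
It is *rank minimal* if, in addition, a minimal set of homogeneous generators has exactly $\max\{h,\ a+2-h\}$ elements.

The number of minimal generators is the rank of $F_0$ in the minimal free resolution $0\to F_1\to F_0\to I\to0$. For a rank minimal ideal, both graded modules are determined by $a$ and $h$.

We will prove Theorem 2.5 of [HHF] in the following form. The original also assumes in (a) that $I(m;n)'$ is unhindered.

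**Theorem 2.2:** *Let $n>9$, and let $p_1,\dots,p_n$ be general.*

*(a) If $n$ is not a square, there are infinitely many $m>0$ for which $I(m;n)$, if unhindered, is rank minimal.*

*(b) If $n$ is an odd square, $m\ge(n-9)/8$, and both $I(m;n)$ and $I(m;n)'$ are unhindered, then $I(m;n)$ is rank minimal.*

*(c) If $n=r^2$ with $r$ even, $m\ge(r-2)/4$, and $I(m;n)$ is unhindered, then $I(m;n)$ is rank minimal.*

**Proof:** See Proposition 3.1 for (a), and Theorem 4.1 for (b) and (c). $\diamondsuit$

Each case will come down to bounding the space of linear syzygies
$$S(m,t)=\{(A,B,C)\ :\ A,B,C\in I(m;n)_t,\ \ xA+yB+zC=0\}.$$
This is the kernel of the multiplication map $I(m;n)_t\otimes R_1\to I(m;n)_{t+1}$, so its dimension does not depend on the coordinates. With $m$ and $n$ understood, put $\chi(t)=\binom{t+2}{2}-n\binom{m+1}{2}$. Then $\chi(t)-\chi(t-1)=t+1$, and
$$8\chi(t)=(2t+3)^2-n(2m+1)^2+n-1. \tag{1}$$

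The next lemma is standard, and we include its proof for completeness.

**Lemma 2.3:** *Let $I=I(m;n)$ be unhindered. Suppose that $a$ is an integer for which $h=\chi(a)$ satisfies*
$$0<h\le a+1\qquad\text{and}\qquad \dim S(m,a)\le\max\{0,\ 2h-a-2\}.$$
*Then $I$ is rank minimal.*

**Proof:** Since $\chi(a-1)\le0<\chi(a)$, the ideal begins in degree $a$, and $\dim I_a=h$. Choose coordinates so that $z$ vanishes at no $p_i$. Then $I_t\cap zR=zI_{t-1}$. For $t>a$ the image of $I_t$ in $R/(z)=k[x,y]$ therefore has dimension $\chi(t)-\chi(t-1)=t+1$, and so is all of $k[x,y]_t$. For such $t$, each element of $I_{t+1}$ is thus congruent modulo $z$ to an element of $xI_t+yI_t$, and the difference lies in $zI_t$. Hence $I_{t+1}=R_1I_t$ for $t>a$.

Consequently there are $h$ minimal generators of degree $a$, there are $(h+a+2)-(3h-\dim S(m,a))$ of degree $a+1$, and there are no others. The total, $a+2-h+\dim S(m,a)$, is at least $h$ and at least $a+2-h$. By hypothesis it is at most the larger of these two numbers. $\diamondsuit$

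**Remark 2.4:** We use semicontinuity only in the following form. Suppose the coefficients of a homogeneous linear system are regular functions on an irreducible variety. A minor that is nonzero at one point is nonzero on a dense open set. So the dimension of the solution space at a general point is at most its dimension at any given point.

This applies to $S(m,t)$ and to $I(m;n)'_t$ as the distinct points $p_i$ vary. Indeed, we may assume that the given points lie in the chart $z=1$. A form $A$ has multiplicity at least $m$ at $(\xi,\eta)$ exactly when $A(x+\xi,y+\eta,1)$ has no terms of degree less than $m$. These are linear conditions on $A$ whose coefficients are polynomials in $\xi$ and $\eta$.

## 3. When $n$ is not a square

In [HHF], Pell's equation supplies approximations to $\sqrt n$ close enough for a criterion from [Ha] to apply. We use it instead to arrange that $h=1$, so that no syzygy can occur. The equation $u^2-nv^2=9-n$ which expresses this condition has been used for other purposes in §3 of [CK+] and in [CH].

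**Proposition 3.1:** *If $n>9$ is not a square, there are infinitely many $m>0$ for which $I(m;n)$, if unhindered, is rank minimal.*

**Proof:** Since $4n$ is a positive nonsquare, $c^2-4nd^2=1$ has infinitely many solutions in positive integers (Lagrange; see Chapter 17 of [IR]). In each of them $c$ is odd, so we can define positive integers $a$ and $m$ by
$$2a+3=3c+2nd,\qquad 2m+1=c+6d .$$
Infinitely many values of $m$ arise in this way. We have
$$(2a+3)^2-n(2m+1)^2=(9-n)(c^2-4nd^2)=9-n,$$
so $\chi(a)=1$ by (1). If $I(m;n)$ is unhindered, then $I(m;n)_a$ is spanned by one nonzero form $G$. As $xG,yG,zG$ are linearly independent, $S(m,a)=0$, and Lemma 2.3 applies. $\diamondsuit$

## 4. When $n$ is a square

**Theorem 4.1:** *Take $n=r^2$ general points, where $r\ge3$, and suppose that $I(m;n)$ is unhindered. Then $I(m;n)$ is rank minimal in each of the following cases:*

*(a) $r$ is even and $m\ge(r-2)/4$;*

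*(b) $r$ is odd, $m\ge(n-9)/8$, and $I(m;n)'$ is unhindered.*

Before proving this, we construct the special points needed for (a). Let $r=2s$ with $s\ge2$, and put $t_j=rj+s-1$ for $j\ge0$.

Let $Q_1,\dots,Q_s$ be general conics. We use the same letters for their equations, and put $T_i=R/(Q_i)$. A parametrization of the smooth conic $Q_i$ identifies $T_i$ with $k[\sigma^2,\sigma\tau,\tau^2]$. Thus $T_i$ is a domain whose elements of degree $d$ are the binary forms of degree $2d$. In particular:

- A nonzero element of degree $d$ has $2d$ zeros on $Q_i$, counted with multiplicity. These can be prescribed arbitrarily, and they determine the element up to a scalar.
- A general element of degree $d$ has distinct zeros, which avoid any given finite set.

The second fact, with $d=2$, shows that any two of our conics meet in four distinct points and that no three have a common point. Call the intersection points *nodes*. Fix a coordinate vector for each node, so that elements of $T_i$ can be evaluated at the nodes lying on $Q_i$.

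**Lemma 4.2:** *Let $j\ge1$, and let $(g_1,\dots,g_s)\in (T_1)_r\times\cdots\times(T_s)_r$ be general. For each $i$, let $\mathbf b_i$ be a triple of elements of $(T_i)_{s-1}$. Suppose that*
$$(x,y,z)\cdot\mathbf b_i=0\ \text{ in } T_i\quad\text{for all } i, \tag{2}$$
$$g_i(q)^j\,\mathbf b_i(q)=g_l(q)^j\,\mathbf b_l(q)\quad\text{for all } i\ne l \text{ and all } q\in Q_i\cap Q_l. \tag{3}$$
*Then every $\mathbf b_i$ is zero.*

**Proof:** These are homogeneous linear equations in the $\mathbf b_i$, with coefficients depending polynomially on $(g_1,\dots,g_s)$. By Remark 2.4, it suffices to find one choice of the $g_i$ for which the only solution is zero.

For each pair of conics, assign two of their four common nodes to one conic and the remaining two to the other. Of the nodes on $Q_i$, then, $2s-2$ are assigned to $Q_i$ and $2s-2$ to other conics. Choose $g_i$ so that its $4s$ zeros are the latter $2s-2$ nodes together with $2s+2$ points that are not nodes.

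If $q\in Q_i\cap Q_l$ is assigned to $Q_i$, then $g_l(q)=0\ne g_i(q)$, so $\mathbf b_i(q)=0$ by (3). The three entries of $\mathbf b_i$ thus have degree $s-1$ and vanish at the same $2s-2$ points of $Q_i$. Hence $\mathbf b_i=(\lambda_1w,\lambda_2w,\lambda_3w)$ for some nonzero $w\in T_i$ and some scalars $\lambda_1,\lambda_2,\lambda_3$. Since $T_i$ is a domain, (2) gives $\lambda_1x+\lambda_2y+\lambda_3z=0$ in $T_i$. No line contains $Q_i$, so the three scalars are zero. $\diamondsuit$

**Proposition 4.3:** *For each $m\ge0$ there are $r^2$ distinct points for which $\dim S(m,t_m)=s^2-1$. Hence $\dim S(m,t_m)\le s^2-1$ for $r^2$ general points.*

**Proof:** Choose $(g_1,\dots,g_s)$ general enough that Lemma 4.2 holds for $j=1,\dots,m$, and that each $g_i$ has $4s$ distinct zeros on $Q_i$, none of them a node. These $4s^2=r^2$ zeros will be our points. The form $F=Q_1\cdots Q_s$ has degree $r$, and multiplicity exactly 1 at each of them.

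Let $1\le j\le m$, and let $\mathbf A\in S(j,t_j)$. Restricted to $Q_i$, each entry of $\mathbf A$ is a binary form vanishing to order at least $j$ at every zero of $g_i$. These zeros are simple, so
$$\mathbf A|_{Q_i}=g_i^{\,j}\,\mathbf b_i,$$
where the entries of $\mathbf b_i$ are elements of $T_i$ of degree $t_j-rj=s-1$. Equation (2) holds because $(x,y,z)\cdot\mathbf A=0$ and $T_i$ is a domain. Equation (3) holds because both sides equal $\mathbf A(q)$. By Lemma 4.2, $\mathbf A$ vanishes on every $Q_i$, so its entries are divisible by $F$.

Division by $F$ lowers the degree by $r$ and the multiplicity at each of our points by 1. Therefore $S(j,t_j)=F\cdot S(j-1,t_{j-1})$, and by induction
$$S(m,t_m)=F^m\cdot S(0,s-1).$$
Finally, $S(0,s-1)$ is the kernel of the surjection $R_{s-1}\otimes R_1\to R_s$, so it has dimension $3\binom{s+1}{2}-\binom{s+2}{2}=s^2-1$. The assertion about general points follows from Remark 2.4. $\diamondsuit$

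**Proof** (of Theorem 4.1): (a) Let $a=t_m$ and $h=\chi(a)$. From $a+1=s(2m+1)$ we get $(a+1)^2=nm(m+1)+s^2$, and hence
$$2h=(a+1)(a+2)-nm(m+1)=a+1+s^2. \tag{4}$$
The assumption $m\ge(r-2)/4$ says that $s\le 2m+1$, or equivalently that $s^2\le a+1$. Thus $0<h\le a+1$. By Proposition 4.3 and (4), $\dim S(m,a)\le s^2-1=2h-a-2$. Now apply Lemma 2.3.

(b) Let $a=rm+(r-3)/2$, so that $2a+3=r(2m+1)$. By (1), $h=\chi(a)=(n-1)/8$, and therefore $0<h\le m+1\le a+1$. Since $I(m;n)'$ is unhindered,
$$\dim I(m;n)'_a=\max\{0,\ h-(m+1)\}=0 .$$
The points being general, the same holds after any permutation of them. So no nonzero element of $I(m;n)_a$ has multiplicity greater than $m$ at any $p_i$.

Choose coordinates in which $p_1,p_2,p_3$ are $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, and let $(A,B,C)\in S(m,a)$. Then $xA=-yB-zC$ has multiplicity greater than $m$ at $p_1$. So does $A$, because $x$ does not vanish there. Thus $A=0$, and the same argument at $p_2$ and $p_3$ gives $B=C=0$. Hence $S(m,a)=0$, and Lemma 2.3 applies. $\diamondsuit$

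**Remark 4.4:** Several ideas in this section have earlier sources. Placing $r^2$ points on a curve of degree $r$ and removing that curve repeatedly goes back to [N], and the induction through the degrees $t_j$ is that of [HHF]. Conics are used to study syzygies of points of small multiplicity in [Id] and [BI], because the cotangent bundle of $\mathbf P^2$ restricts to $\mathcal O_{\mathbf P^1}(-3)^{\oplus 2}$ on a smooth conic. The last step of Lemma 4.2 is an elementary form of that fact. Assigning each node to one of its branches is familiar from the study of line bundles without sections on nodal curves (see Lemma 2.1 of [Be]). The comparison of multiplicities in (b) is Harbourne's [Ha], applied here at three points instead of one. The new ingredient is the choice of a nodal union of conics, together with Lemma 4.2.

## 5. Additional Results

Proposition 4.3 makes no assumption about Hilbert functions. It therefore also yields the unconditional information about even squares obtained in Section 5 of [HHF]. This is not needed for Theorem 2.2.

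**Corollary 5.1:** *Let $I=I(m;r^2)$ for general points, where $r=2s\ge4$ and $m\ge0$, and let $t=rm+s-1$. Then $\dim I_d=\chi(d)$ for all $d\ge t$, and $I$ is generated in degrees at most $t$. If $I_{t-1}=0$, then $I$ is rank minimal.*

**Proof:** Let $e=\dim I_t$. Counting conditions gives $e\ge\chi(t)$, and the computation (4) gives $s^2-1=2\chi(t)-t-2$. Using Proposition 4.3, and then reducing modulo $z$ as in Lemma 2.3, we find
$$\dim R_1I_t\ \ge\ 3e-(s^2-1)\ \ge\ e+t+2\ \ge\ \dim I_{t+1}.$$
Since $R_1I_t\subseteq I_{t+1}$, equality holds throughout. Thus $e=\chi(t)$, $R_1I_t=I_{t+1}$, and $I_{t+1}$ maps onto $k[x,y]_{t+1}$. It follows that $I_d$ maps onto $k[x,y]_d$ for every $d>t$. As in Lemma 2.3, this gives $\dim I_d-\dim I_{d-1}=d+1$ and $I_{d+1}=R_1I_d$ for such $d$, which proves the first assertion.

If $I_{t-1}=0$, then $\chi(d)\le\dim I_d=0$ for $0\le d<t$. So $I$ is unhindered, and Lemma 2.3 applies with $a=t$. $\diamondsuit$
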